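# Maximal estimates for the $\bar\partial$-Neumann problem without pseudoconvexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrington and Raich found a condition on the Levi eigenvalues that is necessary for maximal estimates for the $\bar\partial$-Neumann problem, and asked whether it is sufficient. We prove that it is sufficient, in every dimension and form degree, for boundaries that are real-analytic or smooth of finite commutator type. For arbitrary $C^\infty$ boundaries in $\mathbb C^n$ and $(0,q)$-forms, we prove that it is sufficient exactly when $(n,q)=(2,1)$ or $(3,1)$.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ have $C^\infty$ boundary near $p\in\partial\Omega$. Put $m=n-1$ and fix $1\le q\le m$. Let $L_1,\dots,L_m$ be smooth $(1,0)$ vector fields that restrict to a frame of $T^{1,0}\partial\Omega$. The *maximal estimate* at $p$ is

$$\|u\|_*^2:=\sum_{j=1}^n\|\partial_{\bar z_j}u\|^2+\sum_{j=1}^m\|L_ju\|^2\le C\big(\|\bar\partial u\|^2+\|\bar\partial^*u\|^2+\|u\|^2\big)\tag{M}$$

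for all $u\in C^1_{0,q}(\overline\Omega)\cap\operatorname{Dom}\bar\partial^*$ supported in some fixed neighborhood of $p$. Its validity does not depend on the choice of the $L_j$ [HR, Lemma 4.3].

### Previous results

Let $\lambda_1\le\dots\le\lambda_m$ be the Levi eigenvalues. Harrington and Raich [HR, Theorem 2.2] proved that (M) implies, for some $\epsilon>0$,

$$\sum_{j\le q}\lambda_j+\sum_{\lambda_j<0}|\lambda_j|\ \ge\ \epsilon\sum_{j}|\lambda_j|\quad\text{on }\partial\Omega\text{ near }p.\tag{HR}$$

They left the converse open. It was known in the following cases:

* $\Omega$ is pseudoconvex (Derridj [De] for $q=1$, Ben Moussa [BM] for all $q$).
* The Levi form is nonzero at $p$ [HR, Theorem 2.6].
* Near $p$, either $\sum_{j\le q}\lambda_j\ge\epsilon\sum_{\lambda_j<0}|\lambda_j|$ throughout, or $-\sum_{j>q}\lambda_j\ge\epsilon\sum_{\lambda_j>0}\lambda_j$ throughout [HR, Theorem 2.7].

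A further sufficient condition, [HR, Proposition 2.4], requires constructing an auxiliary matrix field.

There is related work on operators on the boundary. Nourrigat [No], Helffer–Nourrigat [HN] and Maire [Ma] studied the induced Cauchy–Riemann system, whose scalar case corresponds microlocally to $q=n-1$. Grigis and Rothschild [GR] treated $\Box_b$. Under Hörmander's bracket condition, Androulidakis–Mohsen–Yuncken [AMY] and, microlocally, Mohsen [Mo] characterize maximal hypoellipticity by the injectivity of a family of model operators. That criterion does not itself decide whether (HR) implies this injectivity. We use none of these boundary results.

### New results

Let $\mathcal L$ be the Levi matrix in a smooth frame, and let $X_1,\dots,X_{2m}$ be a smooth real frame of the complex tangent bundle. For a word $I=(i_1,\dots,i_l)$ put $X^I=X_{i_1}\cdots X_{i_l}$. We consider the following condition: for some $N$ and $C$,

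$$\sum_{|I|\le N+1}|X^I\mathcal L|\le C\sum_{|I|\le N}|X^I\mathcal L|\quad\text{near }p.\tag{F}$$

By Leibniz's rule, (F) is independent of the frames and the defining function. It holds in two main cases.

* *Finite commutator type*, meaning that the iterated brackets of the $X_i$ span $T_p\partial\Omega$. Then some $X^I\mathcal L(p)$ is nonzero, by (3.1) below.
* *Real-analytic boundaries of any type.* The ideals generated by the entries of $X^I\mathcal L$, $|I|\le N$, stabilize in the Noetherian ring of analytic germs.

**Theorem A.** *Assume (F). Then for every $1\le q\le n-1$, the estimate (M) holds if and only if (HR) holds.*

**Theorem B.** *If $(n,q)=(2,1)$ or $(3,1)$, then (HR) implies (M) for every $C^\infty$ boundary. For every other pair with $1\le q\le n-1$, there is a $C^\infty$ boundary on which (HR) holds and (M) fails.*

The necessity in Theorem A is the theorem of Harrington and Raich. The case $(2,1)$ of Theorem B is Derridj's, since (HR) then means pseudoconvexity. We prove the remaining assertions.

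Here are two consequences of Theorem A.

1. The domain $\operatorname{Im}z_3>\frac14(|z_1|^4+|z_2|^4)-t|z_1z_2|^2$ satisfies (HR) at $0$ with $q=2$ for every real $t$. In [HR, Proposition 7.2], (M) is obtained for $t<(13+2\sqrt{31})/9$. It now holds for every $t$.
2. If (HR) holds and brackets of length at most $k$ span $T_p\partial\Omega$, then a subelliptic estimate of order $1/k$ holds in the tangential Sobolev norm. To see this, apply the inequality $\|f\|_{H^{1/k}}\le C(\|Xf\|+\|f\|)$ of [RS] on the level sets of a defining function.

The main step is Proposition 2.1, an induction on the degree of a polynomial weight. A bounded change of the weight makes its complex Hessian large on every unit ball, which reduces the problem to lower degree. The use of polynomial models follows [HN], and bounded weights with large Hessian go back to Catlin [Ca]. The scale function in §3 is of the kind used in [NSW]. The passage from the boundary to the domain follows Kohn [Ko]. The counterexample adapts a lattice of radial bumps used by Armstrong, Silvestre and Smart [ASS] for Pucci operators.

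### Notation

For a Hermitian $m\times m$ matrix $H$, let $|H|$ be its Hilbert–Schmidt norm. Define the closed cones

$$\Gamma^+_\epsilon=\{\lambda_q(H)\ge\epsilon|H|\},\qquad \Gamma^-_\epsilon=\{\lambda_{q+1}(H)\le-\epsilon|H|\},\qquad\Gamma_\epsilon=\Gamma_\epsilon^+\cup\Gamma_\epsilon^-,$$

with $\Gamma^-_\epsilon=\{0\}$ if $q=m$. The left side of (HR) equals $\sum_{j\le q}\max(\lambda_j,0)+\sum_{j>q}\max(-\lambda_j,0)$. Thus (HR) says that $\mathcal L\in\Gamma_\epsilon$ near $p$ for some $\epsilon>0$. By the min–max principle, this can be tested in any frame.

Let $E=\Lambda^{0,q}\mathbb C^m$, with the $d\bar z^J$ orthonormal. Let $e_j=d\bar z_j\wedge$, and let $\iota_j$ be its adjoint. Write $z_j=x_j+ix_{m+j}$. Balls in $\mathbb C^m$ are denoted $B(a,r)$, with $B_r=B(0,r)$. Positive constants $c,C$ may change from line to line.

## 2. Polynomial weights

For a smooth real 1-form $A$ on an open subset of $\mathbb C^m$, put $\nabla_j=\partial_{z_j}-iA(\partial_{z_j})$ and $\nabla_{\bar j}=\partial_{\bar z_j}-iA(\partial_{\bar z_j})$. Define

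$$Q_A(v)=\Big\|\sum_j e_j\nabla_{\bar j}v\Big\|^2+\Big\|\sum_j\iota_j\nabla_jv\Big\|^2 .$$

We write "$Q_A\ge T$ on $B$" if $Q_A(v)\ge T\|v\|^2$ for all $v\in C_c^\infty(B;E)$.

For Hermitian $H$ put $\omega_H=i\sum H_{j\bar k}\,dz_j\wedge d\bar z_k$. For a real function $\phi$ put $H_\phi=(\phi_{z_j\bar z_k})$, $A_\phi=\frac i2(\bar\partial-\partial)\phi$ and $Q_\phi=Q_{A_\phi}$. Then $dA_\phi=\omega_{H_\phi}$ and

$$Q_\phi(e^{-\phi/2}f)=\|\bar\partial f\|_\phi^2+\|\bar\partial_\phi^*f\|_\phi^2,$$

where the subscript refers to $L^2(e^{-\phi})$.

A *field* is a polynomial map $H$ from $\mathbb R^{2m}$ to the Hermitian matrices. It is *closed* if $d\omega_H=0$, or equivalently if $H=H_\phi$ for a real polynomial $\phi$. For a field of degree at most $k$, let $H^{\rm top}$ be its homogeneous part of degree $k$, and put $\|H^{\rm top}\|=\sup_{B_1}|H^{\rm top}|$. The field is *normalized* if $\|H^{\rm top}\|=1$.

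We use two standard facts.

**Gauge change.** If $|dA-dA'|\le\delta$ on a ball of radius $r$, the Poincaré homotopy formula gives $A'-A=dg+O(r\delta)$ with $g$ real. Hence, for $v$ supported in that ball,

$$Q_{A'}(e^{ig}v)^{1/2}\le Q_A(v)^{1/2}+Cr\delta\|v\|.\tag{2.1}$$

**Localization.** If $Q_A\ge T$ on every ball of radius $r$ meeting $\operatorname{supp}v$, then

$$Q_A(v)\ge(T-C_*r^{-2})\|v\|^2,\qquad C_*=C_*(m).\tag{2.2}$$

To see this, take a partition $\sum\chi_\nu^2=1$ at scale $r$ and expand $\sum Q_A(\chi_\nu v)$. The cross terms cancel.

**Proposition 2.1.** *Given an integer $k$ and $\epsilon,b,T>0$, there is $K>0$ with the following property. Let $A$ be a smooth real 1-form on $B_2$, and let $H$ be a field of degree at most $k$. Suppose that*

$$|dA-\omega_H|\le b\ \text{ and }\ \operatorname{dist}(H,\Gamma_\epsilon)\le b\ \text{ on }B_2,\qquad \sup_{B_2}|H|\ge K.$$

*Then $Q_A\ge T$ on $B_1$.*

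The proof needs three lemmas.

**Lemma 2.2.** *A closed field with values in $\Gamma_\epsilon$ has all its values in $\Gamma_\epsilon^+$ or all its values in $\Gamma_\epsilon^-$.*

*Proof.* We may assume $q<m$ and $H\not\equiv0$. The two cones meet only at $0$, so it suffices to show that $\{H\ne0\}$ is connected.

Let $\Sigma_l$ be the set where $H$ vanishes to order exactly $l\ge1$, and let $a\in\Sigma_l$. The real and imaginary parts of the entries of $\partial_x^\alpha H$, $|\alpha|=l-1$, vanish on $\Sigma_l$. Suppose their differentials at $a$ are all multiples of one real linear form $\ell$. Then the leading Taylor term of $H$ at $a$ is $\ell(z-a)^lH_1$, with $H_1\in\Gamma_\epsilon\setminus\{0\}$.

Closedness gives $d\ell\wedge\omega_{H_1}=0$. Separating types gives $\partial\ell\wedge\omega_{H_1}=\bar\partial\ell\wedge\omega_{H_1}=0$, so $H_1$ has rank one. Since $1\le q<m$, it follows that $\lambda_q(H_1)\le0\le\lambda_{q+1}(H_1)$. This contradicts $H_1\in\Gamma_\epsilon\setminus\{0\}$.

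Hence each $\Sigma_l$ lies locally in a submanifold of codimension two. The closed set $\{H=0\}$ is covered by countably many such submanifolds, so its complement is connected. ∎

**Lemma 2.3.** *Let $H$ be a closed normalized field of degree $k\ge1$ with values in $\Gamma^\pm_\epsilon$. Put*

$$h=\sum_{|\alpha|=k-1}|\partial_x^\alpha H|^2,\qquad S=H_h .$$

*Then $S$ is constant, $|S|\le C$, and $|\nabla h|^2\le Ch$. For all $\kappa\ge0$ we have, at every point,*

$$H\pm\kappa S\in\Gamma_{\epsilon'},\qquad|H\pm\kappa S|\ge\epsilon'\kappa .$$

*The constants $C,\epsilon'>0$ depend only on $m,k,\epsilon$.*

*Proof.* We have $h=\sum\ell_\nu^2$, where the $\ell_\nu$ are real affine functions whose linear parts depend linearly on $H^{\rm top}$. This gives the first three assertions, and $S(\xi,\xi)=2\sum|\partial\ell_\nu(\xi)|^2\ge0$.

It suffices to treat the plus sign. The other case follows on replacing $(H,q)$ by $(-H,m-q)$. The field $G=H^{\rm top}=\lim_{R\to\infty}R^{-k}H(R\,\cdot)$ is closed and has values in $\Gamma_\epsilon^+$.

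Let $\xi\in\ker S$. The linear parts of all the $\ell_\nu$ vanish on $\mathbb C\xi$. The derivative of $G$ in a direction of $\mathbb C\xi$ is therefore a homogeneous polynomial of degree $k-1$ whose derivatives of order $k-1$ vanish. So it is zero. By closedness,

$$\partial_{z_l}\sum_{i,j}G_{i\bar j}\xi_i\bar\xi_j=\sum_j\bar\xi_j\sum_i\xi_i\partial_{z_i}G_{l\bar j}=0 .$$

The real function $G(\xi,\xi)$ is thus constant, and it vanishes by homogeneity.

If $\dim\ker S\ge q$, min–max gives $\lambda_q(G)\le0$ everywhere, which forces $G=0$. Therefore $\lambda_q(S)>0$. The possible $G$ form a compact set, and $S$ depends continuously on $G$. So $\lambda_q(S)\ge c_0>0$ uniformly. Consequently

$$\lambda_q(H+\kappa S)\ge\max\big(\epsilon|H|,\ c_0\kappa-|H|\big)\ge c(|H|+\kappa).$$

Since $|H+\kappa S|\le C(|H|+\kappa)$, the lemma follows. ∎

**Lemma 2.4.** *Let $\phi,\phi'$ be smooth with $|\phi-\phi'|\le M$. If $Q_\phi\ge1$ on $\mathbb C^m$, then $Q_{\phi'}\ge\frac12e^{-2M}$ on $\mathbb C^m$.*

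*Proof.* Test forms are dense in $\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial_\phi^*$ in the graph norm [Hö, Lemma 4.1.3]. So the weighted Laplacian on $(0,q)$-forms satisfies $\Box_\phi\ge1$.

Write a test form as $f=\bar\partial g+f'$, where $g=\bar\partial^*_\phi\Box_\phi^{-1}f$. Then $\|g\|_\phi\le\|f\|_\phi$. Also $\bar\partial^*_\phi f'=0$ and $\bar\partial f'=\bar\partial f$, so $\|f'\|_\phi\le\|\bar\partial f\|_\phi$. Hence

$$\|f\|_{\phi'}^2=(g,\bar\partial^*_{\phi'}f)_{\phi'}+(f',f)_{\phi'}\le e^M\|f\|_{\phi'}\big(\|\bar\partial_{\phi'}^*f\|_{\phi'}+\|\bar\partial f\|_{\phi'}\big).\qquad∎$$

*Proof of Proposition 2.1.* We use induction on $k$, for all $\epsilon,b,T$ at once. For $k=-1$ we have $H=0$ and the statement is vacuous.

Let $k\ge0$. Subtracting $H^{\rm top}(\cdot-a)$ lowers the degree and changes $H$ by at most $2^k\|H^{\rm top}\|$ on $B(a,2)$. So the induction hypothesis gives:

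(†) *The proposition holds on any pair of balls $B(a,1)\subset B(a,2)$, if $K$ may also depend on an upper bound for $\|H^{\rm top}\|$.*

**Step 1.** *There is $\gamma=\gamma(m,k,\epsilon)>0$ such that $Q_\phi\ge\gamma$ on $\mathbb C^m$ whenever $H=H_\phi$ is a normalized field of degree $k$ with values in $\Gamma_\epsilon$.*

If $k=0$, a rotation and a gauge change reduce to $\phi=\sum\lambda_j|z_j|^2$. Integration by parts gives $\|\nabla_jf\|^2-\|\nabla_{\bar j}f\|^2=\lambda_j\|f\|^2$ and

$$Q_\phi(v)=\sum_J\Big(\sum_{j\notin J}\|\nabla_{\bar j}v_J\|^2+\sum_{j\in J}\|\nabla_jv_J\|^2\Big).$$

Each $J$ contains an index $\ge q$ and, if $q<m$, omits an index $\le q+1$. So $\gamma=\epsilon$ works.

Let $k\ge1$. Take the sign $\pm$ from Lemma 2.2, and $h,S$ from Lemma 2.3. Fix a smooth $\chi$ with $\chi(s)=s$ for $s\le1$ and $\chi$ constant for $s\ge2$. Put

$$\psi=\pm\kappa R\,\chi(h/R).$$

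Then $|\psi|\le C\kappa R$. Since $|\nabla h|^2\le Ch$, we also have $|H_\psi|\le C\kappa$, with $C$ independent of $R$. We choose $\kappa$ and then $R$ so that $Q_{\phi+\psi}\ge C_*+1$ on every ball $B(a,1)$.

* Suppose $h\le R$ on $B(a,2)$. There $H_{\phi+\psi}=H\pm\kappa S$. This is a normalized field with values in $\Gamma_{\epsilon'}$ and norm at least $\epsilon'\kappa$. By (†), a large $\kappa$, independent of $R$, gives the bound. Fix this $\kappa$.
* Otherwise $\sup_{B(a,2)}|H|\ge c\sqrt R$, by equivalence of norms on polynomials. Also $|dA_{\phi+\psi}-\omega_H|\le C\kappa$. By (†), a large $R$ gives the bound.

Both $\kappa$ and $R$ depend only on $m,k,\epsilon$. By (2.2), $Q_{\phi+\psi}\ge1$ on $\mathbb C^m$. Lemma 2.4 completes Step 1.

**Step 2.** *We may assume that $H=H_\phi$ and $A=A_\phi$.*

For each test form $\eta$ on $B_2$,

$$\Big|\int d\omega_H\wedge\eta\Big|=\Big|\int(\omega_H-dA)\wedge d\eta\Big|\le C_\eta b.$$

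By finite dimensionality, the coefficients of $d\omega_H$ are $O(b)$. Hence $H$ is within $Cb$, on $B_2$, of a closed field $H_\phi$ of degree at most $k$. Now use (2.1) and enlarge $b$ and $T$.

**Step 3.** Put $\Lambda=\|H^{\rm top}\|^{1/(k+2)}$, and fix $D$ with $C_*D^{-2}\le\gamma/4$. We claim that if $\Lambda$ is large in terms of $k,\epsilon,b$, then

$$Q_\phi\ge\tfrac12\gamma\Lambda^2\quad\text{on }B(a,D/\Lambda)\text{ for all }|a|\le\tfrac32.\tag{2.3}$$

Suppose not. Rescaling by $z\mapsto a+z/\Lambda$, we get $\Lambda_\nu\to\infty$ and normalized fields $H_\nu=H_{\phi_\nu}$ with $\operatorname{dist}(H_\nu,\Gamma_\epsilon)\le b\Lambda_\nu^{-2}$ on $B_{\Lambda_\nu/2}$. We also get $v_\nu\in C_c^\infty(B_D;E)$ with $\|v_\nu\|=1$ and $Q_{\phi_\nu}(v_\nu)<\gamma/2$.

If a subsequence of $H_\nu$ converges, its limit is closed and normalized, and has values in $\Gamma_\epsilon$ on all of $\mathbb C^m$. Then Step 1 and (2.1) give a contradiction.

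Otherwise $\sup_{B(a,2)}|H_\nu|\to\infty$ uniformly for $|a|\le D+1$. Then (†) and (2.2) give $Q_{\phi_\nu}(v_\nu)\to\infty$, again a contradiction. This proves (2.3).

By (2.2) and (2.3), there is $\Lambda_0$ such that $Q_\phi\ge\gamma\Lambda^2/4\ge T$ on $B_1$ whenever $\Lambda\ge\Lambda_0$. For $\Lambda\le\Lambda_0$, apply (†). ∎

## 3. An estimate on the boundary

### 3.1. Coordinates

Write $z_n=w=t+iy$. After a translation and a unitary map, $p=0$ and $\Omega$ is locally $\{\rho<0\}$, where $\rho=\varphi(z,t)-y$ and $\varphi(0)=0$, $d\varphi(0)=0$. Cutting off, we may assume $\varphi\in C_c^\infty(\mathbb R^{2m+1})$ and $|\varphi_t|\le\frac12$. In (M) we take $L_j=Z_j$, where

$$Z_j=\partial_{z_j}-g_j\partial_w,\qquad g_j=\rho_{z_j}/\rho_w .$$

In the coordinates $(z,t,s)$ with $s=-\rho$, we have $Z_j=\partial_{z_j}-\frac12g_j\partial_t$, and $g_j$ is independent of $s$. So we may regard $Z_j$ as a vector field on $\mathbb R^{2m+1}$. With $D_t=-i\partial_t$,

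$$[Z_j,Z_k]=0,\qquad[Z_j,\bar Z_k]=\mathcal L_{j\bar k}D_t,\qquad \mathcal L_{j\bar k}=\frac{2\,\partial\bar\partial\rho(Z_j,\bar Z_k)}{1+\varphi_t^2}.\tag{3.1}$$

We use this $\mathcal L$ as the Levi matrix. Write $Z_j=\frac12(X_j-iX_{m+j})$ with real $X_i=\partial_{x_i}+b_i\partial_t$, and put $\theta=dt-\sum b_i\,dx_i$. By (3.1),

$$d\theta=\omega_{\mathcal L}+\theta\wedge\beta,$$

where $\beta$ is a combination of the $dx_i$ with bounded coefficients.

For $E$-valued $u$ define

$$\mathcal Du=\Big(\sum e_j\bar Z_ju,\ \sum\iota_jZ_ju\Big),\qquad R_\tau u=\tau^{-1}D_tu-u .$$

Integration by parts gives

$$(Z_jf,Z_kg)-(\bar Z_kf,\bar Z_jg)=(\mathcal L_{j\bar k}D_tf,g)+O(\|Xf\|\|g\|).$$

Together with $\iota_je_k+e_k\iota_j=\delta_{jk}$, this yields for Schwartz $u$

$$\begin{aligned}\|\mathcal Du\|^2&=\sum\|\bar Z_ju\|^2+\sum(\mathcal L_{j\bar k}\iota_jD_tu,\iota_ku)+O(\|Xu\|\|u\|),\\ \sum\|Z_ju\|^2&=\sum\|\bar Z_ju\|^2+((\operatorname{tr}\mathcal L)D_tu,u)+O(\|Xu\|\|u\|).\end{aligned}\tag{3.2}$$

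Consequently

$$\|Xu\|^2\le C\Big(\|\mathcal Du\|^2+\int|\mathcal L||D_tu||u|+\|u\|^2\Big).\tag{3.3}$$

**Proposition 3.1.** *Assume (HR), and assume either (F) or $(n,q)=(3,1)$. Then there are a neighborhood $V$ of $0$ and a constant $C$ with the following property. For each $\tau\ge1$ there is a positive Lipschitz function $\mu=\mu_\tau$ on $\mathbb R^{2m+1}$ such that*

$$\tau|\mathcal L|\le C\mu^2,\qquad\mu+|\partial_t\mu|\le C\tau,\tag{3.4}$$

$$\|\mu u\|\le C\big(\|\mathcal Du\|+\|\mu R_\tau u\|+\|u\|\big)\quad\text{for }u\in C_c^\infty(V;E).\tag{3.5}$$

Fix neighborhoods $V\Subset V_0$ of $0$ such that the hypotheses hold on $V_0$, with $\mathcal L\in\Gamma_\epsilon$ there.

### 3.2. Proof under (F)

We will choose large constants $T$, $K$, $M$ in this order, independently of $\tau$. Unless stated otherwise, $c$ and $C$ are independent of $T,K,M,\tau$.

**The scale.** With $\nu=2(N+2)!$, define a smooth function $\mu\ge M$ by

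$$\mu^\nu=M^\nu+\sum_{|I|\le N}\big|\tau K^{-1}X^I\mathcal L\big|^{\nu/(|I|+2)}.$$

Then (3.4) holds, with a constant depending on $K$ and $M$. By the definition and (F), on $V_0$ we have

$$\tau|X^I\mathcal L|\le K\mu^{|I|+2}\ \ (|I|\le N),\qquad\tau|X^I\mathcal L|\le CK\mu^{N+2}\ \ (|I|=N+1).\tag{3.6}$$

Differentiating $\mu^\nu$ now gives $|X\mu|\le C\mu^2$ on $V_0$. Fix $\delta_0\in(0,1)$, independent of $T,K,M,\tau$, such that $r=\delta_0/\mu$ satisfies $|Xr|\le\frac14$ on $V_0$. Note that $r\le1/M$ everywhere.

For $\xi\in\mathbb R^{2m+1}$ define

$$\sigma_\xi(x)=\exp\big(r(\xi)\,x\cdot X\big)\xi,\qquad x\in\overline B_2 .$$

Only those $\xi$ for which $\sigma_\xi(B_1)$ meets $V$ will matter. For large $M$ they satisfy $\sigma_\xi(\overline B_2)\subset V_0$, and therefore $\frac12r(\xi)\le r\circ\sigma_\xi\le\frac32r(\xi)$.

For $f\ge0$ supported in $V$ and $a\in\{\frac12,1\}$ we have

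$$c\int f\le\iint_{|x|<a}f(\sigma_\xi(x))\,dx\,d\xi\le C\int f.\tag{3.7}$$

Indeed, substitute $x'=r(\xi)x$ and then $\xi'=\exp(x'\cdot X)\xi$. The first substitution contributes $r(\xi)^{-2m}$. The second has Jacobian in $[\frac12,2]$ for large $M$. Since $|r(\xi)-r(\xi')|\le|x'|/4$, the variable $x'$ ranges over a set between $B_{r(\xi')/4}$ and $B_{2r(\xi')}$, on which $r(\xi)$ is comparable to $r(\xi')$.

**The field on a slice.** Fix $\xi$, write $\sigma=\sigma_\xi$ and $r=r(\xi)$, and put

$$A=\tau\sigma^*\theta,\qquad\tilde H=\tau r^2\mathcal L\circ\sigma,\qquad H(x)=\sum_{l=0}^N\frac{\tau r^{l+2}}{l!}\big((x\cdot X)^l\mathcal L\big)(\xi).$$

Then $\tilde H\in\Gamma_\epsilon$ and $|\tilde H|\le CK$. Since $\sigma^*dx_i=r\,dx_i$,

$$dA=\omega_{\tilde H}+A\wedge\sigma^*\beta,\qquad|\sigma^*\beta|\le Cr .$$

The form $A$ annihilates the radial vector field, because $\theta(X_i)=0$. The homotopy formula therefore gives

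$$\sup|A|\le C\sup|dA|\le CK+Cr\sup|A|.$$

So $|A|\le CK$ for large $M$. Taylor's formula along rays and (3.6) give $|\tilde H-H|\le CKr$. Thus on $B_2$,

$$|dA-\omega_H|+\operatorname{dist}(H,\Gamma_\epsilon)\le CK/M.\tag{3.8}$$

Suppose now that $\mu(\xi)\ge2M$. Then $\tau r^{|I|+2}|X^I\mathcal L(\xi)|\ge cK$ for some $|I|\le N$. The derivative $\partial_x^IH(0)$ is the average of $\tau r^{|I|+2}X^{I'}\mathcal L(\xi)$ over the rearrangements $I'$ of $I$. By (3.1),

$$|X^I\mathcal L-X^{I'}\mathcal L|\le C\sum_{|J|\le|I|-2}|X^J\mathcal L|.$$

Hence (3.6) gives $|\partial_x^IH(0)|\ge cK-CKr^2$. For large $M$ it follows that $\sup_{B_2}|H|\ge cK$.

Given $T$, choose $K$ so that $cK$ exceeds the constant of Proposition 2.1 for $k=N$ and $b=1$. Then choose $M$ so large that the preceding statements hold and the right side of (3.8) is at most $1$. We obtain $Q_A\ge T$ on $B_1$ whenever $\mu(\xi)\ge2M$.

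**Averaging.** The chain rule gives

$$(d-iA)(u\circ\sigma)=r\sum_i\big((X_iu)\circ\sigma\big)\,dx_i+i\big((R_\tau u)\circ\sigma\big)A .$$

Apply the bound $Q_A\ge T$ to $\chi\cdot(u\circ\sigma)$, where $\chi\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$. Multiplying by $\mu(\xi)^2$, we get

$$T\int_{B_{1/2}}|\mu u|^2\circ\sigma\le C\int_{B_1}\Big(|\mathcal Du|^2+K^2|\mu R_\tau u|^2+|\mu u|^2+TM^2|u|^2\Big)\circ\sigma .$$

The last term makes this inequality true also when $\mu(\xi)<2M$. Integrate in $\xi$ and use (3.7). A sufficiently large fixed $T$ absorbs the term $C\|\mu u\|^2$, and (3.5) follows. ∎

### 3.3. Proof for $(n,q)=(3,1)$

Here, at each point of $V_0$, either $\mathcal L\ge\epsilon|\mathcal L|I$ or $\mathcal L\le-\epsilon|\mathcal L|I$. Let $F$ be the closure in $V_0$ of $\{\mathcal L>0\}$. The first inequality holds on $F$ and the second holds off $F$. We first show that $F$ is invariant under the local flows of the $X_i$.

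The $2\times2$ matrix $G=(\operatorname{tr}\mathcal L)I-\mathcal L$ has the same eigenvalues as $\mathcal L$. The Jacobi identity and (3.1) give $Z_l\mathcal L_{j\bar k}-Z_j\mathcal L_{l\bar k}=O(|\mathcal L|)$. Hence $\sum_lZ_lG_{j\bar l}=O(|G|)$. Since $G$ vanishes on $\partial F\cap V_0$, the matrix $G^+=1_FG$ is locally Lipschitz, and

$$\sum_lZ_lG^+_{j\bar l}=O(|G^+|)\quad\text{almost everywhere.}$$

Suppose an open ball with center $\xi_1$ is disjoint from $F$ and has $\xi\in F$ on its boundary. Put

$$f=|\xi-\xi_1|^2-|\cdot-\xi_1|^2-|\cdot-\xi|^2,\qquad h=\max(f+\delta,0).$$

On $F$ we have $h\le\delta$, and $h$ vanishes at distance more than $\sqrt\delta$ from $\xi$. For small $\delta>0$, integrating $\sum_{j,l} Z_l(G^+_{j\bar l}h^2\bar Z_jf)$ gives

$$\int h\sum G^+_{j\bar l}\,\bar Z_jf\,Z_lf\le C\int|G^+|h^2\le C\delta\int|G^+|h .$$

If $Xf(\xi)\ne0$, the left side is at least $c\int|G^+|h$. This integral is positive because $\xi\in F$ and $h(\xi)=\delta$. For small $\delta$ this is a contradiction.

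So each $X_i(\xi)$ is orthogonal to $\xi_1-\xi$. Bony's theorem [Bo, Théorème 2.1] states that a closed set is invariant under the flow of a Lipschitz vector field orthogonal to all such exterior normals. Thus $X_i1_F=0$ as distributions on $V_0$.

It follows that, for $u\in C_c^\infty(V;E)$, the identities (3.2) hold with their main terms integrated over $F$ only, or over $V_0\setminus F$ only. On $F$ use the first identity, whose Levi term has matrix $\mathcal L\ge\epsilon|\mathcal L|I$. Off $F$ substitute the second identity into the first. The Levi term then has matrix $-G\ge\epsilon|\mathcal L|I$.

Put $\mu=(1+\tau|\mathcal L|)^{1/2}$, which satisfies (3.4). Adding the two contributions and writing $D_t=\tau(1+R_\tau)$, we get

$$\epsilon\tau\int|\mathcal L||u|^2\le\|\mathcal Du\|^2+C\|\mu R_\tau u\|\|\mu u\|+C\|Xu\|\|u\| .$$

By (3.3), $\|Xu\|\le C(\|\mathcal Du\|+\|\mu u\|+\|\mu R_\tau u\|)$. Absorbing $\|\mu u\|$ gives (3.5). ∎

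## 4. Proof of sufficiency in Theorems A and B

We show that (3.4) and (3.5) imply (M).

**Positive frequencies.** Shrink $V$ to a product $B\times I$. Let $\zeta\in C_c^\infty(I)$ equal $1$ near the closure of a smaller interval $I'\ni0$. Let $f$ be a Schwartz function whose support in $z$ is compact in $B$. Applying (3.5) to $\zeta f$ and using $\mu\le C\tau$ gives

$$\|\mu f\|\le C_1\big(\|\mathcal Df\|+\|\mu R_\tau f\|+\|f\|+\tau\|(1-\zeta)f\|\big),\tag{4.1}$$

with $C_1\ge1$. Put $\eta=1/(4C_1)$ and $\tau_l=(1+\eta)^l$.

Choose a smooth real partition $\sum_{l\ge0}\psi_l^2=1$ of $\mathbb R$ as follows. The function $\psi_0$ is supported in $(-\infty,2]$. For $l\ge1$, $\psi_l=\psi(\cdot/\tau_l)$ with $\psi$ supported in $[1-\eta,1+\eta]$. Let $P_l=\psi_l(D_t)$. For $a\in C_c^\infty(\mathbb R^{2m+1})$,

$$\sum_l\|[a\partial_t,P_l]u\|^2\le C\|u\|^2 .\tag{4.2}$$

Indeed, the finite sums $\sum\pm\psi_l$ form a bounded set of symbols of order zero. The commutators of the corresponding operators with $a\partial_t$ are uniformly bounded on $L^2$, with $z$ as a parameter. Averaging over the signs gives (4.2).

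Let $u\in C_c^\infty(B\times I';E)$ and $l\ge1$. Put $f=P_lu$ and $\tau=\tau_l$. The decay of the kernel of $P_l$ gives $\|(1-\zeta)f\|\le C\tau^{-2}\|u\|$.

We have $R_\tau f=g(D_t/\tau)f$ for a fixed $g\in C_c^\infty(\mathbb R)$ with $|g|\le2\eta$. Since $|\partial_t\mu|\le C\tau$, Schur's test bounds $[\mu,g(D_t/\tau)]$ uniformly in $\tau$. Therefore

$$\|\mu R_\tau f\|\le2\eta\|\mu f\|+C\|f\|.$$

Inserting this in (4.1) and absorbing, we get

$$\|\mu f\|+\|\mu R_\tau f\|\le C\big(\|\mathcal Df\|+\|f\|+\tau^{-1}\|u\|\big).$$

By (3.3) and $\tau|\mathcal L|\le C\mu^2$, the same bound holds for $\|Xf\|$. For $l=0$ use (3.3) directly. Summing the squares with the help of (4.2) gives

$$\|Xu\|^2\le C\big(\|\mathcal Du\|^2+\|D_tP_0u\|^2+\|u\|^2\big).\tag{4.3}$$

**The remaining frequencies.** From now on, norms are taken over $\{s>0\}$. Let $u$ be $E$-valued, smooth up to the boundary, and supported near $0$. Integrating in $s$ shows that (4.3) still holds. Put

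$$W=\frac{2}{i-\varphi_t}\,\partial_{\bar w}=\partial_s+\frac1{1+i\varphi_t}D_t,\qquad f=P_0u .$$

The operator $2-D_t$ is nonnegative on the range of $P_0$. Integration by parts in $s$ therefore gives the first inequality in

$$\|(D_t-2)f\|\le\|(\partial_s+D_t-2)f\|\le\|Wf\|+\tfrac12\|D_tf\|+2\|f\| .$$

The second inequality uses $|\varphi_t|\le\frac12$. By (4.2), $[W,P_0]$ is bounded. So $\|D_tP_0u\|\le C(\|\partial_{\bar w}u\|+\|u\|)$, and (4.3) gives

$$\|u\|_*\le C\big(\|\mathcal Du\|+\|\partial_{\bar w}u\|+\|u\|\big).\tag{4.4}$$

No boundary condition was used, so (4.4) extends to $C^1$ functions by approximation.

**Forms on $\Omega$.** Return to the coordinates $(z,w)$. Let $u$ be as in (M), and put $\mathcal E=\|\bar\partial u\|+\|\bar\partial^*u\|+\|u\|$. Write $u=u'+d\bar w\wedge u''$, where $u'$ and $u''$ do not contain $d\bar w$. The boundary condition implies that

$$f=u''+\sum_{j\le m}g_j\iota_ju'$$

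vanishes on $\partial\Omega$. Let $\vartheta$ be the formal adjoint of $\bar\partial$. Since $\Delta u=-4(\bar\partial\vartheta+\vartheta\bar\partial)u$, we have $\|\Delta f\|_{H^{-1}}\le C\mathcal E$. Hence $\|f\|_{H^1}\le C\mathcal E$.

Because $g_j(0)=0$, we can shrink the neighborhood so that $|g_j|\le\delta$ on it, with $\delta$ as small as we wish. Then $\|u''\|_*\le C\mathcal E+C\delta\|u\|_*$. Next,

$$\bar\partial u=\sum_{j\le m}e_j\partial_{\bar z_j}u'+d\bar w\wedge\Big(\partial_{\bar w}u'-\sum_{j\le m}e_j\partial_{\bar z_j}u''\Big).$$

The part of $-\bar\partial^*u$ without $d\bar w$ is

$$\sum_{j\le m}\iota_j\partial_{z_j}u'+\partial_wu''=\sum_{j\le m}\iota_jZ_ju'+\partial_wf+O(|u|).$$

These two formulas give $\|\mathcal Du'\|+\|\partial_{\bar w}u'\|\le C\mathcal E+C\delta\|u\|_*$. Applying (4.4) to $u'$, we obtain $\|u\|_*\le C\mathcal E+C\delta\|u\|_*$. For small $\delta$ this is (M).

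This proves Theorem A and the positive part of Theorem B. ∎

## 5. The counterexamples

The remaining pairs are those with $2\le q\le m$, and those with $q=1$ and $m\ge3$.

**Lemma 5.1.** *Let $m\ge2$. For small $\delta>0$ there are real functions $\Phi=\Phi_\delta\in C^\infty(\mathbb C^m)$ with the following properties, where $C$ and $\epsilon_0>0$ are independent of $\delta$.*

1. *$|\Phi|\le1$ on $B_1$.*
2. *$\lambda_2(H_\Phi)\ge\epsilon_0|H_\Phi|>0$ everywhere.*
3. *$\|f\|^2\le C\delta\int(|\nabla f|^2+|\nabla\Phi|^2|f|^2)$ for all $f\in C_c^\infty(B_1)$.*

*Proof.* Put $R=\delta^{m/2}$ and $\varrho=R\sqrt\delta$. Fix $\chi\in C_c^\infty([0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[0,\frac12]$. Define

$$g(s)=\frac{\chi(s)}{(s+\delta)^{m+1}},\qquad\Phi(z)=|z|^2-R^2\sum_{a\in2R\mathbb Z^{2m}}\int_{|z-a|^2/R^2}^\infty g(s)\,ds .$$

The summands have disjoint supports and $R^2\int_0^\infty g\le1$. This gives (1).

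On $B(a,R)$, with $s=|z-a|^2/R^2$, the matrix $H_\Phi$ has $m-1$ eigenvalues equal to $1+g(s)$ and one equal to $1+g(s)+sg'(s)$. Outside these balls $H_\Phi=I$. Since $|sg'|\le C(1+g)$, we get (2).

For (3), let $|a|\le2$. On the shell $S_a=\{\varrho/2<|z-a|<\varrho\}$ we have $g\ge c\varrho^{-2}$, so $|\nabla\Phi|\ge c/\varrho$. Put $R'=\sqrt{2m}\,R$. For a unit vector $\omega$, $0<r<R'$ and $\varrho/2<r'<\varrho$, Cauchy–Schwarz gives

$$|f(a+r\omega)|^2\le2|f(a+r'\omega)|^2+C\big(r^{2-2m}+\varrho^{2-2m}\big)\int_0^{R'}|\nabla f(a+s\omega)|^2s^{2m-1}ds .$$

Average over $r'$ and integrate against $r^{2m-1}dr\,d\omega$. The result is

$$\int_{B(a,R')}|f|^2\le CR^{2m}\varrho^{2-2m}\Big(\varrho^{-2}\int_{S_a}|f|^2+\int_{B(a,R')}|\nabla f|^2\Big).$$

Here $R^{2m}\varrho^{2-2m}=\delta$. The balls $B(a,R')$ cover $B_1$ with bounded overlap, so summing gives (3). ∎

Put $\phi_\delta=\Phi_\delta$ if $q\ge2$, and $\phi_\delta=-\Phi_\delta$ if $q=1$ and $m\ge3$. In both cases, (2) gives $H_{\phi_\delta}\in\Gamma_{\epsilon_0}\setminus\{0\}$. Define

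$$\mathcal N_\phi(v)=\sum_j\Big(\|\partial_{\bar z_j}v\|_\phi^2+\|(\partial_{z_j}-\phi_{z_j})v\|_\phi^2\Big).$$

**Lemma 5.2.** *For every ball $B\subset B_1$ and every $C_0$, there are $\phi=\phi_\delta$ and $v\in C_c^\infty(B;E)$ with*

$$\mathcal N_\phi(v)>C_0\big(\|\bar\partial v\|_\phi^2+\|\bar\partial_\phi^*v\|_\phi^2+\|v\|_\phi^2\big).\tag{5.1}$$

*Proof.* By (1), the weighted and unweighted norms on $B$ are uniformly equivalent. For test forms, $\|\partial_{z_j}v\|=\|\partial_{\bar z_j}v\|$. So $\mathcal N_\phi(v)$ controls both $\|\nabla v\|^2$ and $\||\nabla\phi|v\|^2$, and (3) gives

$$\|v\|^2\le C\delta\,\mathcal N_\phi(v).\tag{5.2}$$

Let $f=z_1\,d\bar z_1\wedge\dots\wedge d\bar z_q$, so that $\vartheta f$ is a nonzero constant form. Let $u_\delta$ be the orthogonal projection of $e^\phi f$ onto $\ker\bar\partial$ in $L^2_{0,q}(B,e^{-\phi})$. The $u_\delta$ are uniformly bounded in $L^2(B)$, and

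$$\bar\partial u_\delta=0,\qquad\vartheta(e^{-\phi}u_\delta)=\vartheta f .$$

By ellipticity they are smooth in $B$.

Fix a test form $g$ on $B$ with $(\vartheta f,g)=1$, and a cutoff $\chi\in C_c^\infty(B)$ equal to $1$ on its support. For $v=\chi u_\delta$, the right side of (5.1) is bounded as $\delta\to0$. On the other hand $(v,\bar\partial g)_\phi=1$, so $\|v\|\ge c$. By (5.2), $\mathcal N_\phi(v)\ge c/\delta$. ∎

**The domain.** For $k\ge1$ let $I_k=(2^{-k-1},2^{-k})$. Choose real $\zeta_k,h_k\in C_c^\infty(I_k)$ with $\int\zeta_k^2=1$, $h_k\ge0$, and $h_k=1$ near $\operatorname{supp}\zeta_k$. Apply Lemma 5.2 with $B=B_{1/k}$ and $C_0=k(1+\|\zeta_k'\|^2)$ to obtain $\phi_k$ and $v_k$. Define $\Omega$ near $0$ by

$$y>\varphi(z,t):=\sum_k\kappa_kh_k(t)\phi_k(z),\qquad|z|<1 .$$

Each $\kappa_k>0$ is chosen small enough to meet the following three requirements.

*(a) Smoothness.* We require the $k$-th term to have $C^k$ norm at most $2^{-k}$ on $\overline B_1\times\mathbb R$. Then $\varphi$ is $C^\infty$.

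*(b) Condition (HR).* For $t\in I_k$ we have $g_j=O(\kappa_kh_k(t))$, and the second derivatives of $\rho$ are $O(\kappa_k)$. The implied constants depend on $k$ but not on $\kappa_k$. Hence

$$\big(\partial\bar\partial\rho(Z_j,\bar Z_l)\big)_{j,l}=\kappa_kh_k(t)\big(H_{\phi_k}(z)+O(\kappa_k)\big).$$

Since $H_{\phi_k}\in\Gamma_{\epsilon_0}\setminus\{0\}$ on $\overline B_1$, this matrix lies in $\Gamma_{\epsilon_0/2}$ for small $\kappa_k$. For $t\notin\bigcup I_k$ the Levi form vanishes. So (HR) holds near $0$.

*(c) Failure of (M).* Fix $k$ and drop it from the subscripts. Let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$, and put

$$u=\zeta(t)\chi(ky)\,e^{iw/(2\kappa)}\Big(v+2i\kappa\,d\bar w\wedge\sum_j\phi_{z_j}\iota_jv\Big).$$

Near the support of $u$ we have $\rho=\kappa\phi(z)-y$ and $g_j=-2i\kappa\phi_{z_j}$. Thus $(\iota_n+\sum g_j\iota_j)u=0$, which means that $u\in\operatorname{Dom}\bar\partial^*$. Moreover,

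$$Z_je^{iw/(2\kappa)}=-\phi_{z_j}e^{iw/(2\kappa)},\qquad\int_{\kappa\phi}^\infty|e^{iw/(2\kappa)}|^2dy=\kappa e^{-\phi}.$$

Let $\kappa\to0$ with all other data fixed. The terms containing $\chi'$ are exponentially small, and

$$\begin{aligned}\kappa^{-1}\|u\|^2&\to\|v\|_\phi^2,&\kappa^{-1}\|\bar\partial u\|^2&\to\|\bar\partial v\|_\phi^2+\tfrac14\|\zeta'\|^2\|v\|_\phi^2,\\ \kappa^{-1}\|\bar\partial^*u\|^2&\to\|\bar\partial_\phi^*v\|_\phi^2,&\kappa^{-1}\|u\|_*^2&\to\mathcal N_\phi(v)+\tfrac14\|\zeta'\|^2\|v\|_\phi^2 .\end{aligned}$$

By (5.1) and the choice of $C_0$, a small $\kappa_k$ gives a form $u_k$ with

$$\|u_k\|_*^2>k\big(\|\bar\partial u_k\|^2+\|\bar\partial^*u_k\|^2+\|u_k\|^2\big).$$

The supports of the $u_k$ shrink to $0$. So (M) fails on every neighborhood of $0$, and Theorem B is proved. ∎
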